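# Highest weight theory and finite branching for arbitrary Lie supergroups

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This article has three aims. The first is to extend the highest weight theorem of Neeb and Salmasian [NS1, Thm. 7.3.2] to all finite dimensional Lie supergroups and all of their unitary representations. The second is to deduce a sharp bound for branching to the even part. The third is to decide when the unitary representations of a Lie supergroup separate its Lie superalgebra.

The theorem of [NS1] concerns irreducible representations of a Lie supergroup $\mathcal G=(G,\mathfrak g)$ with $\mathfrak g_{\bar0}=[\mathfrak g_{\bar1},\mathfrak g_{\bar1}]$, and [NS1, Sec. 9] raises the problem of going beyond this condition. Here the condition is removed. Once the common kernel of all unitary representations is factored out, $\mathcal G$ has a subsupergroup $\mathcal L$ such that taking highest weight vectors is an equivalence between unitary representations of $\mathcal G$ and *positive* unitary representations of $\mathcal L$ (Theorem 3.3.1). For connected $G$, positivity is a condition on the spectrum of an abelian normal subgroup (Theorem 3.4.1).

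As for the second aim, every irreducible unitary representation of $\mathcal G$ turns out to be a direct sum of at most $2^{q}$ irreducible representations of $G$, where $q=\dim\mathfrak g_{\bar1}$. In fact the matrix of all branching multiplicities has operator norm at most $2^{q/2}$, and both bounds are sharp (Theorem 4.3.1). It follows that $\mathcal G$ is of type I, or CCR, whenever $G$ is. Finite branching was known for nilpotent Lie supergroups [Sa], for super Poincaré groups [CCTV], and in the setting of the theorem of [NS1] (see [NS2, Sec. 7]). Explicit multiplicities for $\mathfrak{sl}(m|n)$, $\mathfrak{osp}(m|2n)$ and $F(4)$ are given in [Sc2].

As for the third aim, the obstruction in [NS1, Prop. 6.1.1], namely a vanishing sum of squares of odd elements, is shown to be the only one (Theorem 5.3.1). The corresponding question for finite dimensional representations is studied in [AN].

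## 2 Background

This section fixes the notation and constructs $\mathcal L$. Lie supergroups are finite dimensional Harish–Chandra pairs $(G,\mathfrak g)$, where $G$ is second countable but possibly disconnected. Hilbert spaces are separable, and enveloping algebras are complex.

### 2.1 Unitary representations and definiteness

Let $\dagger$ be the antilinear antiautomorphism of $\mathscr U(\mathfrak g)$ with $Y^\dagger=-Y$ on $\mathfrak g_{\bar0}$ and $Y^\dagger=-iY$ on $\mathfrak g_{\bar1}$. A *$\dagger$-representation* is a graded representation $\rho$ on a graded pre-Hilbert space such that $\langle\rho(u)v,w\rangle=\langle v,\rho(u^\dagger)w\rangle$. It satisfies
$$2\|\rho(Y)v\|^2=\langle -i\rho([Y,Y])v,v\rangle\qquad(Y\in\mathfrak g_{\bar1}).\tag{1}$$

A *unitary representation* $(\pi,\rho,\mathscr H)$ of $\mathcal G$ consists of an even unitary representation $\pi$ of $G$ and a $\dagger$-representation $\rho$ of $\mathfrak g$ on $\mathscr H^\infty$ which extends $\mathsf d\pi$ and satisfies $\pi(g)\rho(Y)\pi(g)^{-1}=\rho(\mathrm{Ad}(g)Y)$. This is the definition of [CCTV, NS1], with the odd operators multiplied by $e^{\pi i/4}$. Intertwining operators are bounded and even.

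We use three classical facts about unitary representations of Lie groups.

- **(A)** [Po] Orbit maps of smooth vectors are smooth as maps into the Fréchet space $\mathscr H^\infty$. A group invariant subspace of $\mathscr H^\infty$ which is dense in $\mathscr H$ is dense in $\mathscr H^\infty$.
- **(B)** [Go] A vector is smooth if it is smooth for the one-parameter groups of a basis of the Lie algebra.
- **(C)** [FSSS] A representation of a Lie algebra by skew-symmetric operators on a dense invariant space of analytic vectors integrates to the simply connected group.

As in [NS1], $\mathcal G$ is *$\star$-reduced* if the kernels of the maps $\rho$ have zero intersection. Dividing $G$ and $\mathfrak g$ by the common kernels of all $\pi$ and all $\rho$ produces a $\star$-reduced Lie supergroup with the same unitary representations.

Call $\mathcal G$ *definite* if $[Y_1,Y_1]+\dots+[Y_m,Y_m]=0$, with $Y_j\in\mathfrak g_{\bar1}$, forces all $Y_j=0$. By (1), $\star$-reduced Lie supergroups are definite. Thus nothing is lost by assuming that $\mathcal G$ is definite, and we do so unless the contrary is stated.

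Consider the ideal $\mathfrak a=[\mathfrak g_{\bar1},\mathfrak g_{\bar1}]\oplus\mathfrak g_{\bar1}$, and let $\mathfrak z$ be the even part of its center. Let $A$ be the simply connected group with Lie algebra $\mathfrak a_{\bar0}$, and $\iota:A\to G$ the natural homomorphism.

The elements $[Y,Y]$, $Y\in\mathfrak g_{\bar1}$, generate a $G$-invariant convex cone $C$ which spans $\mathfrak a_{\bar0}$. It is closed and pointed, since the compact convex hull of $\{[Y,Y]:\|Y\|=1\}$ misses $0$. Its interior in $\mathfrak a_{\bar0}$ is denoted by $C^\circ$.

### 2.2 A triangular decomposition

Fix $X_0\in C^\circ$. The automorphisms of $\mathfrak a$ fixing $X_0$ form a compact group. Indeed, they preserve $C\cap(X_0-C)$ and $\{Y\in\mathfrak g_{\bar1}:[Y,Y]\in X_0-C\}$, which are compact sets with interior in $\mathfrak a_{\bar0}$ and $\mathfrak g_{\bar1}$. Hence $\mathfrak a^{\mathbb C}$ is the sum of the spaces
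$$\mathfrak a^s=\{Y\in\mathfrak a^{\mathbb C}:[X_0,Y]=isY\},\qquad s\in\mathbb R.$$
Set
$$\mathfrak u=\bigoplus_{s>0}\mathfrak a^s,\qquad\bar{\mathfrak u}=\mathfrak u^\dagger=\bigoplus_{s<0}\mathfrak a^s,\qquad\mathfrak k=\mathfrak a\cap\mathfrak a^0,$$
$$L=\{g\in G:\mathrm{Ad}(g)X_0-X_0\in\mathfrak z\},\qquad\mathfrak l=\mathrm{Lie}(L)\oplus\mathfrak k_{\bar1}.$$
The closed subgroup $L$ preserves every $\mathfrak a^s$, and $\mathcal L=(L,\mathfrak l)$ is a Lie supergroup.

**Lemma 2.2.1.** *The following statements hold.*

(i) *$\mathfrak g^{\mathbb C}=\mathfrak u\oplus\mathfrak l^{\mathbb C}\oplus\bar{\mathfrak u}$ and $\mathfrak l\cap\mathfrak a=\mathfrak k$. In particular, $\iota(A)L$ is an open subgroup of $G$.*

(ii) *$\iota^{-1}(L)$ is connected, with Lie algebra $\mathfrak k_{\bar0}$.*

*Proof.* (i) We have $\mathfrak l_{\bar0}=\{Y\in\mathfrak g_{\bar0}:[X_0,Y]\in\mathfrak z\}$ and $\mathfrak a_{\bar0}=\mathfrak k_{\bar0}\oplus[X_0,\mathfrak a_{\bar0}]$. Since $\mathfrak z\subseteq\mathfrak k_{\bar0}$, this gives $\mathfrak l\cap\mathfrak a=\mathfrak k$.

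Let $Y\in\mathfrak g_{\bar0}$. After subtracting an element of $[X_0,\mathfrak a_{\bar0}]$, we may assume that $Z=[X_0,Y]$ lies in $\mathfrak k_{\bar0}$. The operator $[\mathrm{ad}X_0,\cdot\,]$ on $\mathrm{End}(\mathfrak a)$ is semisimple, and $\mathrm{ad}Z|_{\mathfrak a}$ lies in both its kernel and its range. Therefore $Z\in\mathfrak z$, that is, $Y\in\mathfrak l_{\bar0}$.

(ii) Let $\bar A=A/\exp\mathfrak z$. Conjugation by $\exp\mathbb RX_0$ generates a torus $\Theta\subseteq\mathrm{Aut}(\bar A)$, and $\iota^{-1}(L)$ is the preimage of the fixed point group $\bar A^\Theta$. Choose a maximal compact subgroup $K\supseteq\Theta$ of $\bar A\rtimes\Theta$. By [Ho, Thm. XV.3.1], $\bar A\rtimes\Theta$ is diffeomorphic to $K\times V$ for a linear $K$-space $V$, equivariantly for conjugation by $K$. Taking $\Theta$-fixed points gives $\bar A^\Theta\times\Theta\cong Z_K(\Theta)\times V^\Theta$. This space is connected, because centralizers of tori in compact connected groups are connected. ∎

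### 2.3 Regular and adapted elements

Call $X_0$ *adapted* if $G=\iota(A)L$. This is automatic for connected $G$.

By [NS1, Lemma 5.2.1], $\mathfrak a_{\bar0}$ has a Cartan subalgebra $\mathfrak t_{\bar0}$ which is the centralizer of an element of $C^\circ$. It is therefore compactly embedded in $\mathfrak a$, so it is abelian and yields a root decomposition of $\mathfrak a^{\mathbb C}$. The common kernel of the roots is $\mathfrak z$. Let $\mathfrak t=\mathfrak t_{\bar0}\oplus\mathfrak t_{\bar1}$ be the centralizer of $\mathfrak t_{\bar0}$ in $\mathfrak a$.

An element of $\mathfrak t_{\bar0}\cap C^\circ$ is *regular* if no nonzero root vanishes on it. Put
$$L_1=\{g\in G:(\mathrm{Ad}(g)-1)\mathfrak t_{\bar0}\subseteq\mathfrak z\},\qquad G_1=\iota(A)L_1,\qquad\mathcal G_1=(G_1,\mathfrak g).$$

**Lemma 2.3.1.** *The following statements hold.*

(i) *$G_1$ is open and of finite index in $G$.*

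(ii) *$\mathfrak t_{\bar0}\cap C^\circ$ contains an adapted element.*

(iii) *If $G=G_1$, then every regular $X_0$ is adapted, with $L=L_1$ and $\mathfrak k=\mathfrak t$.*

*Proof.* Compactly embedded Cartan subalgebras of $\mathfrak a_{\bar0}$ are conjugate under $A$ [Ne1, Sec. VII.1]. Hence $G=\iota(A)N$, where $N$ is the normalizer of $\mathfrak t_{\bar0}$ in $G$. Since $N$ permutes the roots, it acts on $\mathfrak t_{\bar0}/\mathfrak z$ through a finite group, with kernel $L_1$. Thus $G_1$ has finite index. It then contains every one-parameter subgroup, which proves (i).

For (ii), take $X\in\mathfrak t_{\bar0}\cap C^\circ$ and sum $\mathrm{Ad}(n)X$ over representatives of $N/L_1$. The group $L$ of this sum contains $N$.

In (iii), clearly $\mathfrak k=\mathfrak t$ and $L\supseteq L_1$. Lemma 2.2.1(ii) gives $L=(L\cap\iota(A))L_1=\exp(\mathfrak t_{\bar0})L_1=L_1$. ∎

## 3 Highest weight theory

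In general $X_0$ has no eigenvectors, even in an irreducible representation, so an extremal eigenspace as in [NS1] is not available. We use the joint kernel of $\bar{\mathfrak u}$ instead.

For Lie groups, the comparison of commutants through such a subspace is familiar from holomorphic induction [Ne2, NR, Ni]. For Harish–Chandra supermodules with $\mathfrak g_{\bar0}$ reductive, positivity and integration are treated in [CFV].

### 3.1 A Fréchet space of smooth vectors

The next lemma combines the spectral shift of [NS1, Sec. 7.2] with an idea of [NSZ]: one generator controls the smooth vectors of a semibounded representation.

**Lemma 3.1.1.** *Let $\rho$ be a $\dagger$-representation of $\mathfrak a$ on a dense graded subspace $\mathscr E\subseteq\mathscr H$. Let $H$ be a self-adjoint extension of $-i\rho(X_0)$ such that $e^{itH}\mathscr E=\mathscr E$ and $e^{itH}\rho(Y)e^{-itH}=\rho(e^{t\,\mathrm{ad}X_0}Y)$. Let $P$ be the spectral measure of $H$, and let $\mathscr H^e$ be the Fréchet space $\bigcap_n\mathrm{Dom}(H^n)$.*

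(i) *$H\ge0$, and $\rho$ extends uniquely to a $\dagger$-representation by continuous operators on $\mathscr H^e$. For $Y\in\mathfrak a^s$ and Borel sets $B$,*
$$P(B)\rho(Y)=\rho(Y)P(B-s).\tag{2}$$

(ii) *$\rho|_{\mathfrak a_{\bar0}}$ integrates to a unitary representation $\pi_A$ of $A$ whose space of smooth vectors is $\mathscr H^e$, and $\pi_A(a)\rho(Y)\pi_A(a)^{-1}=\rho(\mathrm{Ad}(a)Y)$. If $X\in\mathfrak a_{\bar0}$, a unitary one-parameter group which preserves $\mathscr E$ and has derivative $\rho(X)$ on $\mathscr E$ equals $\pi_A(\exp tX)$.*

(iii) *Let $U$ be a unitary with $U\mathscr E=\mathscr E$ and $U\rho(Y)U^{-1}=\rho(\theta Y)$ on $\mathscr E$, where $\theta\in\mathrm{Aut}(\mathfrak a)$. Then $U$ preserves $\mathscr H^e$, the relation holds there, and $U\pi_A(\exp X)U^{-1}=\pi_A(\exp\theta X)$.*

(iv) *If a graded subspace $\mathscr F\subseteq\mathscr H^e$ is invariant under $\rho(\mathfrak a)$ and $e^{itH}$, then the projection onto its closure commutes with $\rho(\mathfrak a)$ and $\pi_A(A)$.*

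*Proof.* (i) By (A), $\mathscr E$ is dense in $\mathscr H^e$. By (1), $-i\rho(X)\ge0$ for $X\in C$, and so $H\ge0$. For $Y\in\mathfrak a_{\bar0}$ there is a $c>0$ with $cX_0\pm Y\in C$. Together with (1), this yields for every $Y\in\mathfrak a^{\mathbb C}$ a bound
$$|\langle\rho(Y)v,w\rangle|\le c_Y\|(H+1)^{1/2}v\|\,\|(H+1)^{1/2}w\|\qquad(v,w\in\mathscr E).$$
Hence $\langle\rho(Y)v,w\rangle=\langle b_Y(H+1)^{1/2}v,(H+1)^{1/2}w\rangle$ for a unique bounded operator $b_Y$.

If $Y\in\mathfrak a^s$, then $e^{itH}b_Y=b_Ye^{it(H+s)}$, so $f(H)b_Y=b_Yf(H+s)$ for bounded Borel functions $f$. Therefore $(H+1)^{1/2}b_Y(H+1)^{1/2}$ is continuous on $\mathscr H^e$, extends $\rho(Y)$, and satisfies (2). The algebraic relations extend by density.

(ii) Choose $s_0$ with $\mathfrak a^s=0$ for $s>s_0$. By the formula above, $\rho(Y)$ maps $P([0,R])\mathscr H$ into $P([0,R+s_0])\mathscr H$ with norm at most $c'_Y(R+1)$. Thus $\bigcup_RP([0,R])\mathscr H$ is an invariant space of analytic vectors, and (C) provides $\pi_A$.

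The generators of $\pi_A$ extend the operators $\rho(X)$ on $\mathscr H^e$, and the generator for $X_0$ is $iH$. So $\mathscr H^e$ is the Fréchet space of smooth vectors. Covariance holds because
$$t\mapsto\pi_A(\exp(-tX))\rho(e^{t\,\mathrm{ad}X}Y)\pi_A(\exp tX)v$$
has zero derivative for $v\in\mathscr H^e$. In the last assertion, $\mathscr E$ is a core for the given generator by (A). That generator is then contained in the generator of $\pi_A(\exp tX)$, and both are skew-adjoint.

(iii) The identity $\|H^nUv\|=\|\rho(\theta^{-1}X_0)^nv\|$ on $\mathscr E$ shows that $U$ acts continuously on $\mathscr H^e$, and likewise for $U^{-1}$. The assertions follow by density.

(iv) The projection $r$ commutes with $e^{itH}$, and $\mathscr F$ is dense in $r\mathscr H^e$ by (A). Hence $r\mathscr H^e$ is $\rho(\mathfrak a)$-invariant. Taking adjoints, so is $(1-r)\mathscr H^e$. Finally, $\mathscr H^e$ is a core for the generators of $\pi_A$. ∎

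For a unitary representation of $\mathcal G$, the lemma applies with $\mathscr E=\mathscr H^\infty$ and $e^{itH}=\pi(\exp tX_0)$. Then $\pi_A=\pi\circ\iota$, so $\mathscr H^e$ does not depend on $X_0$.

### 3.2 The highest weight space

Let $\gamma:\mathscr U(\mathfrak a)\to\mathscr U(\mathfrak k)$ be the projection along $\mathfrak u\mathscr U(\mathfrak a)+\mathscr U(\mathfrak a)\bar{\mathfrak u}$. Given a $\dagger$-representation $W$ of $\mathfrak k$, let $\bar{\mathfrak u}$ act on it by zero and put
$$M(W)=\mathscr U(\mathfrak a)\otimes_{\mathscr U(\mathfrak k^{\mathbb C}+\bar{\mathfrak u})}W\cong\mathscr U(\mathfrak u)\otimes W.$$
This $\mathfrak a$-module carries the $\dagger$-invariant Hermitian form
$$\langle u\otimes v,u'\otimes v'\rangle=\langle\gamma(u'^\dagger u)v,v'\rangle.\tag{3}$$
The $is$-eigenspace $\mathscr U_s$ of $\mathrm{ad}X_0$ in $\mathscr U(\mathfrak u)$ is finite dimensional, and its elements are said to have *degree* $s$. Since $\gamma$ commutes with $\mathrm{ad}X_0$, the spaces $\mathscr U_s\otimes W$ are mutually orthogonal.

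Call $W$ *positive* if (3) is positive semidefinite. A unitary representation $(\sigma,\rho^\sigma,\mathscr V)$ of $\mathcal L$ is *positive* if $\mathscr V^\infty$ is.

The *highest weight space* of a unitary representation $(\pi,\rho,\mathscr H)$ of $\mathcal G$ is the closed $L$-invariant subspace
$$\mathscr V=(\rho(\mathfrak u)\mathscr H^\infty)^\perp=(\rho(\mathfrak u)\mathscr H^e)^\perp.$$

**Proposition 3.2.1.** *The highest weight space is a positive unitary representation of $\mathcal L$, with smooth vectors*
$$\mathscr V^\infty=\{v\in\mathscr H^\infty:\rho(\bar{\mathfrak u})v=0\}.$$
*The map $M(\mathscr V^\infty)\to\mathscr H$, $u\otimes v\mapsto\rho(u)v$, preserves the forms and has dense range.*

*Proof.* A vector of $\mathscr H^e$ lies in $\mathscr V$ exactly when $\bar{\mathfrak u}$ annihilates it. An $L$-smooth vector lies in $\mathscr H^e$ because $X_0\in\mathfrak l_{\bar0}$. It is therefore $A$-smooth, and hence $G$-smooth by (B) and Lemma 2.2.1(i). This proves the formula for $\mathscr V^\infty$, which shows that $\mathscr V^\infty$ is $\mathfrak l$-invariant. It also shows that the map preserves the forms, so $\mathscr V$ is positive.

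Suppose that the orthogonal complement $\mathscr W$ of the range is nonzero. By Lemma 3.1.1(iv), $\mathscr W\cap\mathscr H^e$ is $\mathfrak a$-invariant. Let $m=\inf\mathrm{Spec}(H|_{\mathscr W})$, and choose $\delta>0$ with $\mathfrak a^s=0$ for $0<s<\delta$. Take $0\ne w\in P([m,m+\delta))\mathscr W$. By (2),
$$\rho(\bar{\mathfrak u})w\subseteq P((-\infty,m))\mathscr W=0.$$
Hence $w\in\mathscr V\cap\mathscr W=0$, a contradiction. ∎

### 3.3 An equivalence of categories

**Theorem 3.3.1.** *Let $\mathcal G$ be a definite Lie supergroup and let $X_0$ be adapted. Then $\mathscr H\mapsto\mathscr V$ is an equivalence from the category of unitary representations of $\mathcal G$ to the category of positive unitary representations of $\mathcal L$. That is:*

(i) *Restriction $\mathrm{Hom}_{\mathcal G}(\mathscr H,\mathscr H')\to\mathrm{Hom}_{\mathcal L}(\mathscr V,\mathscr V')$ is bijective and compatible with adjoints.*

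(ii) *Every positive unitary representation of $\mathcal L$ is the highest weight space of a unitary representation of $\mathcal G$.*

*In particular, irreducible objects correspond bijectively up to unitary equivalence.*

*Proof.* (i) By passing to $\mathscr H\oplus\mathscr H'$ we may assume that $\mathscr H=\mathscr H'$. Restriction is then a $*$-homomorphism of von Neumann algebras, and it is injective by Proposition 3.2.1.

It suffices to lift a unitary $U_0\in\mathrm{End}_{\mathcal L}(\mathscr V)$. The operator $1\otimes U_0$ preserves (3), so it defines a unitary $U$ of $\mathscr H$. This unitary commutes with $\pi(L)$, and with $\rho(\mathfrak a)$ on the image $\mathscr E$ of $M(\mathscr V^\infty)$. By Lemma 3.1.1(iii), it commutes with $\rho(\mathfrak a)$ on $\mathscr H^e$ and with $\pi(\iota(A))$. Since $G=\iota(A)L$, we get $U\in\mathrm{End}_{\mathcal G}(\mathscr H)$.

(ii) Let $\mathscr E$ be the quotient of $M(\mathscr V^\infty)$ by the radical of (3), with its action $\rho$ of $\mathfrak a$. Let $\mathscr H$ be its completion. As $\gamma$ is $L$-equivariant, the operators $\mathrm{Ad}(l)\otimes\sigma(l)$ define unitaries $\pi_L(l)$ of $\mathscr H$.

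The operators $\rho^\sigma(Y)$ are continuous on $\mathscr V^\infty$ [NS1, Sec. 4.2], so each map $v\mapsto u\otimes v$ from $\mathscr V^\infty$ to $\mathscr H$ is continuous. By (A), $\pi_L$ is a continuous representation and $\mathscr E$ consists of smooth vectors. On $\mathscr E$, its derivative agrees with $\rho$ on $\mathfrak k_{\bar0}$.

Lemma 3.1.1 now applies with $e^{itH}=\pi_L(\exp tX_0)$. By part (iii) of that lemma, $(a,l)\mapsto\pi_A(a)\pi_L(l)$ represents $A\rtimes L$. By part (ii), $\pi_A(\exp X)=\pi_L(\exp X)$ for $X\in\mathfrak k_{\bar0}$. Lemma 2.2.1(ii) then gives $\pi_A=\pi_L\circ\iota$ on $\iota^{-1}(L)$. Consequently
$$\pi(\iota(a)l)=\pi_A(a)\pi_L(l)$$
is a well defined unitary representation of $G$. For $Y\in\mathfrak a$ and $v\in\mathscr H^e$ it satisfies
$$\pi(g)\rho(Y)v=\rho(\mathrm{Ad}(g)Y)\pi(g)v.$$

If $v\in\mathscr H^\infty\subseteq\mathscr H^e$, the right side is smooth in $g$ by (A). Hence $\rho(Y)$ preserves $\mathscr H^\infty$. Differentiation gives $[\mathsf d\pi(X),\rho(Y)]=\rho([X,Y])$ for $X\in\mathfrak g_{\bar0}$. Since $\mathsf d\pi=\rho$ on $\mathfrak a_{\bar0}$, we obtain a unitary representation of $\mathcal G$.

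Finally, $\mathscr E=\mathscr V^\infty\oplus\rho(\mathfrak u)\mathscr E$ orthogonally, and $\mathscr E$ is dense in $\mathscr H^e$. So the highest weight space is $\mathscr V$. ∎

### 3.4 Highest weights

In this subsection $G=G_1$, as is the case for connected $G$, and $X_0$ is regular. Thus $\mathfrak k=\mathfrak t$.

Fix an inner product on $\mathfrak t_{\bar1}$. Fix also a nonzero finite dimensional super Hilbert space $S$ with odd self-adjoint operators $c(Y)$, linear in $Y\in\mathfrak t_{\bar1}$, such that $2c(Y)^2=\|Y\|^2$.

Suppose that $\lambda\in\mathfrak t_{\bar0}^*$ satisfies $\lambda([Y,Y])\ge0$ on $\mathfrak t_{\bar1}$, and write $\lambda([Y,Y])=\|J_\lambda Y\|^2$ with $J_\lambda\ge0$. Let $S_\lambda$ denote $S$ with $\mathfrak t_{\bar0}$ acting by $i\lambda$ and $Y\in\mathfrak t_{\bar1}$ acting by $e^{\pi i/4}c(J_\lambda Y)$. The set of *unitary highest weights* of $\mathfrak a$ is
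$$\Lambda=\{\lambda:S_\lambda\text{ is defined and positive}\}.$$
It is closed, since $J_\lambda$ depends continuously on $\lambda$.

Consider any nonzero $\dagger$-representation of $\mathfrak t$ in which $\mathfrak t_{\bar0}$ acts by $i\lambda$. By (1) it factors through the Clifford $C^*$-algebra of $\mathfrak t_{\bar1}/\ker J_\lambda$. It is faithful on this algebra, which has no nontrivial graded ideals. Positivity means that the matrices $(\gamma(u_j^\dagger u_k))_{j,k}$ act as positive operators. Hence every such representation is positive if and only if $\lambda\in\Lambda$. In particular, $\Lambda$ is $L$-invariant.

**Theorem 3.4.1.** *Let $(\sigma,\rho^\sigma,\mathscr V)$ be a unitary representation of $\mathcal L$.*

(i) *$\mathscr V$ is positive if and only if the spectral measure of $\sigma\circ\exp|_{\mathfrak t_{\bar0}}$ is supported in $\Lambda$.*

(ii) *If $\mathscr V$ is positive and irreducible, then $\sigma(\exp\mathfrak t_{\bar0})''=\sigma(\exp\mathfrak z)''$. Thus the highest weight $\lambda$ is almost everywhere a function of $\lambda|_{\mathfrak z}$.*

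*Proof.* (i) Since $\mathfrak t_{\bar0}$ is central in $\mathfrak t$, (1) shows that $\rho^\sigma|_{\mathfrak t}$ extends continuously to the space of smooth vectors for $\exp\mathfrak t_{\bar0}$. Both $\mathscr V^\infty$ and the union of the spectral subspaces of bounded sets are dense in that space. So positivity can be tested on these spectral subspaces.

On each of them, $\mathfrak t$ acts by bounded operators commuting with the spectral measure. These operators decompose along $\mathscr V=\int^\oplus\mathscr V_\lambda$, where the fibers are nonzero and $\mathfrak t_{\bar0}$ acts on $\mathscr V_\lambda$ by $i\lambda$. Only countably many matrices $(\gamma(u_j^\dagger u_k))$ have to be tested. Therefore $\mathscr V$ is positive if and only if almost every $\mathscr V_\lambda$ is, that is, if and only if almost every $\lambda$ lies in $\Lambda$.

(ii) Identify $\sigma(\exp\mathfrak t_{\bar0})''$ with $L^\infty$ of the spectral measure. Its elements are even and commute with $\rho^\sigma(\mathfrak t)$. Let $X\in\mathfrak t_{\bar0}\cap C$ and $f(\lambda)=e^{-\lambda(X)}$. By Theorem 3.3.1(ii) and (1), $0<f\le1$.

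Let $b$ be the least element of $\sigma(\exp\mathfrak z)''$ with $b\ge f$. It exists because these majorants are directed downward. It is also the least majorant among all measurable functions of $\lambda|_{\mathfrak z}$, bounded or not.

For $l\in L=L_1$, conjugation by $\sigma(l)$ preserves both algebras and multiplies $f$ by $e^{-\lambda(Z)}$, where $Z=\mathrm{Ad}(l)X-X\in\mathfrak z$. By minimality it multiplies $b$ by the same function. Thus $f/b\in\mathrm{End}_{\mathcal L}(\mathscr V)=\mathbb C$, and so $f\in\sigma(\exp\mathfrak z)''$. The elements $X$ span $\mathfrak t_{\bar0}$, which completes the proof. ∎

**Remark 3.4.2.** If $G$ is connected and $\mathfrak g=\mathfrak a$, then $\mathcal L=(\exp\mathfrak t_{\bar0},\mathfrak t)$. Its irreducible representations are finite dimensional Clifford modules with a single weight. In this case Proposition 3.2.1 and Theorem 3.3.1(i) give back [NS1, Thm. 7.3.2].

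## 4 Branching to the even part

We now show that $G$ behaves like a subgroup of index $2^q$ in $\mathcal G$. Averaging over cosets is replaced by a conditional expectation, which satisfies an inequality of the kind introduced by Pimsner and Popa [PP].

### 4.1 A trace

Fix an adapted $X_0\in\mathfrak t_{\bar0}\cap C^\circ$ and a finite direct sum $(\pi,\rho,\mathscr H)$ of irreducible unitary representations of $\mathcal G$. Let $\mathcal N$ be the von Neumann algebra of even operators commuting with $\pi(\iota(A))$. Let $\mathcal M\subseteq\mathcal N$ consist of those which also commute with $\rho(\mathfrak a)$ on $\mathscr H^e$. With $\mathcal D=\pi(\exp\mathfrak z)''$ we have
$$\mathcal D\subseteq\mathcal M\subseteq\mathcal N\subseteq\mathcal D'.$$
Conjugation by $\pi(L)$ preserves these algebras. Its fixed points in $\mathcal M$ and $\mathcal N$ are $\mathrm{End}_{\mathcal G}(\mathscr H)$ and $\mathrm{End}_G(\mathscr H)$.

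Diagonalize $\mathcal D$ as $\mathscr H=\int^\oplus_{\mathfrak z^*}\mathscr H_\zeta\,d\mu(\zeta)$, with $\mu$ a probability measure. Then $\tau(x)=\int\mathrm{Tr}(x_\zeta)\,d\mu(\zeta)$ is a faithful normal semifinite trace on $\mathcal D'$. The following facts are standard:

- For projections $r_j$, we have $\tau(\bigvee r_j)\le\sum\tau(r_j)$.
- For $x\in\mathcal D'$ and a projection $r\in\mathcal D'$, the range projection of $xr$ has trace at most $\tau(r)$.
- The projection onto a cyclic subspace $\overline{\mathcal D\xi}$ has trace at most $1$.

Fix $\beta>0$. The injective positive operator $h=e^{-\beta H}\in\mathcal D'$ commutes with $\mathcal N$. So $\psi(x)=\tau(hx)$ is a faithful normal trace on $\mathcal N$.

**Lemma 4.1.1.** *The restriction of $\psi$ to $\mathcal M$ is semifinite.*

*Proof.* In an irreducible representation of $\mathcal G$, averaging over $G/G_1$ maps each nonzero projection commuting with $\mathcal G_1$ to a scalar which is at least $[G:G_1]^{-1}$. Hence $\mathscr H$ is a finite sum of irreducible representations of $\mathcal G_1$.

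Choose a regular element $X$, and write $\pi(\exp tX)=e^{itH_X}$. In this proof $\mathfrak u$, $\mathscr U_s$ and highest weight spaces refer to $\mathcal G_1$ and $X$. For small $\varepsilon>0$ we have $X_0-\varepsilon X\in C$. Since $X_0$ and $X$ commute, $h\le e^{-\beta\varepsilon H_X}$.

Let $\xi$ be an even or odd vector in the highest weight space of an irreducible summand, lying in a spectral subspace of $H_X$ for a bounded set. The space $\overline{\mathcal D\xi}$ lies in the same spectral subspace and is annihilated by $\bar{\mathfrak u}$. By Theorems 3.3.1 and 3.4.1(ii), it is invariant under $\exp\mathfrak t_{\bar0}$, and hence under $\rho(\mathfrak t_{\bar0})$.

Let $u$ run through the products of a basis element of some $\mathscr U_s$ with one of the $2^{\dim\mathfrak t_{\bar1}}$ ordered monomials in a basis of $\mathfrak t_{\bar1}$. By the PBW Theorem, $\sum_u\rho(u)\overline{\mathcal D\xi}$ is invariant under $\rho(\mathfrak a)$ and $e^{itH_X}$. By Lemma 3.1.1(iv), the projection $r$ onto its closure lies in $\mathcal M$.

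The closure of $\rho(u)\overline{\mathcal D\xi}$ is the cyclic space $\overline{\mathcal D\rho(u)\xi}$. If $u$ has degree $s$, then by (2) this space lies in the spectral subspace $H_X\ge s$. Different degrees give orthogonal spaces. Therefore
$$\psi(r)\le\tau(re^{-\beta\varepsilon H_X}r)\le2^{q}\sum_se^{-\beta\varepsilon s}\dim\mathscr U_s<\infty,$$
the last sum being dominated by a finite product of geometric series. By Proposition 3.2.1, the projections $r$ obtained in this way have supremum $1$. ∎

### 4.2 A conditional expectation

Choose a basis $Y_1,\dots,Y_q$ of $\mathfrak g_{\bar1}^{\mathbb C}$ with $[X_0,Y_j]=is_jY_j$, and set
$$\kappa=\prod_{j=1}^q(1+e^{-\beta s_j}).$$

**Proposition 4.2.1.** *There is a conditional expectation $E:\mathrm{End}_G(\mathscr H)\to\mathrm{End}_{\mathcal G}(\mathscr H)$ such that $\|E(p)\|\ge\kappa^{-1}$ for every nonzero projection $p$.*

*Proof.* A von Neumann subalgebra on which a faithful normal trace is semifinite is the range of a unique trace preserving normal conditional expectation [Ta, Sec. V.2]. Let $E:\mathcal N\to\mathcal M$ be the one given by $\psi$.

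Let $\alpha$ be conjugation by $\pi(l)$, where $l\in L$. The faithful normal semifinite traces $\tau\circ\alpha$ and $\tau$ differ by a density affiliated with the center $\mathcal D$ of $\mathcal D'$ [Ta, Sec. V.2]. By the definition of $L$, $\alpha^{-1}(h)$ is $h$ times a positive function of $\zeta$. Hence $\psi\circ\alpha=\psi(c\,\cdot)$ for a positive function $c$ of $\zeta$. Being $\mathcal D$-linear, $E$ preserves this trace as well. Thus $\alpha E\alpha^{-1}$ preserves $\psi$, and so it equals $E$. It follows that $E$ maps $\mathrm{End}_G(\mathscr H)$ onto $\mathrm{End}_{\mathcal G}(\mathscr H)$.

Now let $p\in\mathcal N$ be a nonzero projection. By semifiniteness there is a projection $p_0\le p$ in $\mathcal N$ with $0<\psi(p_0)<\infty$. For $I\subseteq\{1,\dots,q\}$, let $Y_I$ be the ordered product of the $Y_j$, $j\in I$, and let $s_I=\sum_{j\in I}s_j$.

Since $\mathscr U(\mathfrak a)=\sum_IY_I\mathscr U(\mathfrak a_{\bar0})$, Lemma 3.1.1(iv) applies to $\sum_I\rho(Y_I)p_0\mathscr H^e$. The projection $r$ onto its closure lies in $\mathcal M$, and $r\ge p_0$. For a bounded Borel set $B$, (2) shows that $rP(B)$ is the supremum of the range projections of the bounded operators $\rho(Y_I)P(B-s_I)p_0\in\mathcal D'$. Consequently
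$$\tau(rP(B))\le\sum_I\tau(p_0P(B-s_I)).$$
Both sides are measures in $B$. Integrating $e^{-\beta t}$ against them gives
$$\psi(r)\le\sum_Ie^{-\beta s_I}\psi(p_0)=\kappa\,\psi(p_0).$$
Therefore
$$\psi(p_0)=\psi(rE(p_0)r)\le\|E(p)\|\,\psi(r)\le\kappa\,\|E(p)\|\,\psi(p_0).\qquad∎$$

### 4.3 The branching matrix

Let $\eta$ run through the classes of irreducible unitary representations of $G$, each taken with either parity. For an irreducible unitary representation $\pi$ of $\mathcal G$, let $m(\pi,\eta)$ be the multiplicity of $\eta$ in $\pi|_G$.

**Theorem 4.3.1.** *Let $\mathcal G$ be any Lie supergroup, definite or not, and let $q=\dim\mathfrak g_{\bar1}$.*

(i) *Every irreducible unitary representation of $\mathcal G$ restricts to a finite direct sum of irreducible representations of $G$.*

(ii) *The matrix $(m(\pi,\eta))$ has $\ell^2$-operator norm at most $2^{q/2}$. In particular,*
$$\sum_\eta m(\pi,\eta)^2\le2^q\ \text{ for every }\pi,\qquad\sum_\pi m(\pi,\eta)^2\le2^q\ \text{ for every }\eta.$$

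*Proof.* Passing to the $\star$-reduced quotient does not increase $q$, so we may assume that $\mathcal G$ is definite.

(i) For irreducible $\mathscr H$, the map $E$ is a state. So $\mathrm{End}_G(\mathscr H)$ contains at most $\kappa$ mutually orthogonal nonzero projections.

(ii) Let $\pi_1,\dots,\pi_k$ be inequivalent irreducible representations on $\mathscr H_1,\dots,\mathscr H_k$. Choose $n$ at least as large as all $m(\pi_j,\eta)$, and apply Proposition 4.2.1 to $\mathscr H=\bigoplus_j\mathscr H_j\otimes\mathbb C^n$.

The map $E$ is a bimodule map over $\mathrm{End}_{\mathcal G}(\mathscr H)=\bigoplus_j1\otimes M_n(\mathbb C)$. Hence it annihilates the off-diagonal blocks. On the $j$-th diagonal block it has the form $x\otimes y\mapsto\omega_j(x)1\otimes y$, for a faithful state $\omega_j$ of
$$\mathrm{End}_G(\mathscr H_j)=\bigoplus_\eta M_{m(\pi_j,\eta)}(\mathbb C).$$
Diagonalize the density matrix of $\omega_j$. This gives orthonormal bases $e_{j\eta a}$, $1\le a\le m(\pi_j,\eta)$, of the multiplicity spaces, with eigenvalues $w_{j\eta a}>0$ such that $\sum_{\eta,a}w_{j\eta a}=1$.

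Let $f_1,\dots,f_n$ be the standard basis of $\mathbb C^n$. Fix an $\eta$ which occurs in $\mathscr H$, and consider the vector
$$\xi=\sum_{j,a}w_{j\eta a}^{-1/2}\,e_{j\eta a}\otimes f_a$$
in its multiplicity space. The line $\mathbb C\xi$ determines a projection $p\in\mathrm{End}_G(\mathscr H)$. The $j$-th component of $E(p)$ is $\|\xi\|^{-2}$ times the projection onto the span of the $f_a$ with $a\le m(\pi_j,\eta)$. Hence
$$\sum_{j,a}w_{j\eta a}^{-1}=\|\xi\|^2\le\kappa.$$
For any numbers $x_\eta$, the Cauchy–Schwarz inequality now gives
$$\sum_j\Big|\sum_\eta m(\pi_j,\eta)x_\eta\Big|^2=\sum_j\Big|\sum_{\eta,a}x_\eta\Big|^2\le\sum_{j,\eta,a}w_{j\eta a}^{-1}|x_\eta|^2\le\kappa\sum_\eta|x_\eta|^2.$$
The left side does not depend on $\beta$, and $\kappa\to2^q$ as $\beta\to0$. ∎

**Example 4.3.2.** The bounds are attained for every $q$. Let $\mathfrak g=\mathbb RZ\oplus\mathbb R^q$ with $Z$ central and $[Y_j,Y_k]=2\delta_{jk}Z$. Let $G=\mathbb R\times\{\pm1\}^q$, with the second factor acting by sign changes.

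On the Clifford algebra with generators $e_j$, $e_j^2=1$, let $Z$ act by $i$, let $Y_j$ act by left multiplication with $e^{\pi i/4}e_j$, and let $\{\pm1\}^q$ act by automorphisms. The monomials, taken to be orthonormal, afford $2^q$ distinct characters of $G$. The $Y_j$ permute their lines transitively, so the representation of $\mathcal G$ is irreducible.

### 4.4 Application to $C^*$-algebras

In [NS2] a $C^*$-algebra $C^*(\mathcal G)$ is constructed whose nondegenerate representations are the unitary representations of $\mathcal G$. Its image in $(\pi,\rho,\mathscr H)$ is the closed span of the bounded operators $\rho(u)\pi(f)$. Here $u\in\mathscr U(\mathfrak g)$, $f\in C_c^\infty(G\times\mathbb Z_2)$, and $\mathbb Z_2$ acts by the grading.

**Corollary 4.4.1.** *Let $\mathcal G$ be any Lie supergroup. If $G$ is CCR, then so is $C^*(\mathcal G)$. If $G$ is of type I, then so is $C^*(\mathcal G)$.*

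*Proof.* Let $\pi$ be irreducible, and let $\eta_1,\dots,\eta_k$ be its distinct constituents, viewed as representations of $\mathcal B=C^*(G\times\mathbb Z_2)$.

If $G$ is CCR, then every $\pi(f)$ is compact by Theorem 4.3.1. By the Dixmier–Malliavin Theorem, $f$ is a finite sum of convolutions $f'*f''$ of test functions. So $\rho(u)\pi(f)$ is compact too.

If $G$ is of type I, the kernels of the $\eta_j$ are distinct prime ideals. We may assume that $\ker\eta_1$ is minimal among them. Then $J=\bigcap_{j>1}\ker\eta_j$ is not contained in $\ker\eta_1$, so the nonzero ideal $\eta_1(J)$ of $\eta_1(\mathcal B)$ contains the compact operators. Since $\eta_1$ has finite multiplicity, $\pi(J)$ contains a nonzero compact operator. Thus every irreducible image of $C^*(\mathcal G)$ contains the compact operators, which implies type I [Di, §§4, 9]. ∎

## 5 Existence of unitary representations

It remains to show that $\Lambda$ is large for every definite $\mathcal G$. Fix a regular $X_0$, and note that $\Lambda$ depends only on $\mathfrak a$ and $X_0$. Elements of $\mathfrak t_{\bar0}^*$ are extended to $\mathfrak a^{\mathbb C}$ by zero on $\mathfrak t_{\bar1}$ and on the nonzero root spaces.

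### 5.1 Strictly positive weights

Let $\mathcal O$ be the open cone of all $\lambda\in\mathfrak t_{\bar0}^*$ such that
$$i\lambda([Y^\dagger,Y])>0\quad\text{for every nonzero even or odd }Y\in\mathfrak u\oplus\mathfrak t_{\bar1}^{\mathbb C}.$$

**Lemma 5.1.1.** *The cone $\mathcal O$ is nonempty.*

*Proof.* We use the characteristic function of a cone [Vi]. Let $C^\star\subseteq\mathfrak a_{\bar0}^*$ be the dual cone, and put
$$\varphi(X)=\log\int_{C^\star}e^{-\xi(X)}\,d\xi\qquad(X\in C^\circ).$$
Then $\lambda=-\mathsf d\varphi(X_0)$ and the Hessian $\varphi''(X_0)$ are the mean and the covariance of a probability measure with positive density on $C^\star$. Hence $\lambda>0$ on $C\setminus\{0\}$, and $\varphi''(X_0)$ is positive definite.

A change of variables gives
$$\varphi(e^{t\,\mathrm{ad}W}X)=\varphi(X)-t\operatorname{tr}(\mathrm{ad}W|_{\mathfrak a_{\bar0}})\qquad(W\in\mathfrak a_{\bar0}).$$
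Taking $W\in\mathfrak t_{\bar0}$ shows that $\lambda$ is $\mathfrak t_{\bar0}$-invariant, so $\lambda\in\mathfrak t_{\bar0}^*$. Differentiating twice in $t$ gives
$$\lambda([W,[W,X_0]])=\varphi''(X_0)([W,X_0],[W,X_0]).$$

Let $Y\in\mathfrak a^s$ be even and nonzero, with $s>0$, and take $W=Y+\bar Y$. The left side equals $2s\,i\lambda([Y^\dagger,Y])$, and the right side is positive. Since $\lambda$ annihilates $\mathfrak a^{s'-s}$ for $s\ne s'$, positivity holds on all of $\mathfrak u_{\bar0}$.

For nonzero odd $Y=Y'+iY''$ we have $i\lambda([Y^\dagger,Y])=\lambda([Y',Y']+[Y'',Y''])>0$. ∎

### 5.2 Unitarity of large weights

Let $T=\exp\mathfrak t_{\bar0}\subseteq A$, which is closed by Lemma 2.2.1(ii). Call $\mu\in\mathfrak t_{\bar0}^*$ *integral* if $i\mu$ is the differential of a character $\chi_\mu$ of $T$. Roots are integral.

The next lemma belongs to the theory of holomorphic discrete series (cf. [Ne1]). We derive it from the following consequence of [MM, Thm. 6.1.1].

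- **(D)** Let $F$ and $F'$ be Hermitian holomorphic line bundles on a complex manifold. Suppose that the curvature of $F$ defines a complete Kähler metric, for which the Ricci curvature and the curvature of $F'$ are bounded. Then $F^{n}\otimes F'$ has a nonzero square integrable holomorphic section for all large $n$.

**Lemma 5.2.1.** *Let $\lambda\in\mathcal O$ and $\nu$ be integral. For all large $n$, some unitary representation of $A$ has a smooth unit vector which is annihilated by $\bar{\mathfrak u}_{\bar0}$ and on which $\mathfrak t_{\bar0}$ acts by $i(n\lambda+\nu)$.*

*Proof.* Give $A/T$ the invariant complex structure with antiholomorphic tangent space $\mathfrak u_{\bar0}$. An integral $\mu$ defines a homogeneous Hermitian holomorphic line bundle $F_\mu$. Its holomorphic sections are the smooth functions on $A$ which satisfy $f(at)=\chi_\mu(t)^{-1}f(a)$ and are annihilated by the left invariant vector fields in $\mathfrak u_{\bar0}$. For $Y\in\mathfrak u_{\bar0}$, its curvature on $(\bar Y,Y)$ is
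$$-i\mu([\bar Y,Y])=i\mu([Y^\dagger,Y]).$$
So $F_\lambda$ is positive, and the other hypotheses of (D) hold for $F_\lambda$ and $F_\nu$ by homogeneity.

For large $n$, the square integrable holomorphic sections of $F_{n\lambda+\nu}$ therefore form a nonzero unitary representation $\pi$ of $A$. Evaluation at the identity is represented by a vector $v\neq0$, and $f(a)=\langle f,\pi(a)v\rangle$ for every $f$. The defining properties of the functions $f$ show that $v$ is smooth, has the stated weight, and is annihilated by $\bar{\mathfrak u}_{\bar0}$. ∎

The next proof reduces unitarity to finitely many even constituents, as is customary for basic classical Lie superalgebras (cf. [Ja, Sc1]).

**Proposition 5.2.2.** *If $\lambda\in\mathcal O$ is integral, then $n\lambda\in\Lambda$ for all large $n$.*

*Proof.* Put $M=M(S_{n\lambda})$. Let $d$ be the sum of the degrees of an eigenbasis of $\mathfrak u_{\bar1}$, and let $M_{\le d}$ be the finite dimensional part of $M$ of degree at most $d$. By the PBW Theorem, $M=\mathscr U(\mathfrak u_{\bar0})M_{\le d}$.

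We first show that (3) is positive definite on $M_{\le d}$ for large $n$. Let $\delta_n$ act by $n^{-1}$ on $\mathfrak t_{\bar0}$ and by $n^{-1/2}$ on $\mathfrak m=\mathfrak t_{\bar1}\oplus[\mathfrak t_{\bar0},\mathfrak a]$. This map identifies $M$ and its form with $M(S_\lambda)$, formed for the bracket
$$[Y,Y']_n=\delta_n^{-1}[\delta_nY,\delta_nY'].$$
As $n\to\infty$, these brackets converge. In the limit $\mathfrak t_{\bar0}$ is central, and the bracket of $Y,Y'\in\mathfrak m$ is the $\mathfrak t_{\bar0}$-component of $[Y,Y']$.

For the limit bracket, $M(S_\lambda)$ is the tensor product of $S_\lambda$ with the algebraic boson–fermion Fock space of $\mathfrak u$, equipped with the inner product $i\lambda([Y'^\dagger,Y])$. Its form is positive definite. In a PBW basis, the Gram matrix of $M_{\le d}$ is polynomial in the structure constants, so the claim follows.

Let $W$ be the orthogonal complement of $M_{\le d}\cap\mathfrak u_{\bar0}M$ in $M_{\le d}$. Induction on the degree gives $M=\mathscr U(\mathfrak u_{\bar0})W$. Choose an orthonormal basis of weight vectors $w_j$ of $W$. For a root vector $Y\in\mathfrak u_{\bar0}$,
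$$\langle Y^\dagger w_j,Y^\dagger w_j\rangle=\langle w_j,YY^\dagger w_j\rangle=0,$$
so $\bar{\mathfrak u}_{\bar0}w_j=0$. The weight of $w_j$ is $i(n\lambda+\nu_j)$, where $\nu_j$ is integral and lies in a finite set independent of $n$.

For large $n$, Lemma 5.2.1 supplies unit vectors $v_j$ of these weights in unitary representations $\pi_j$ of $A$. Both $w_j$ and $v_j$ are annihilated by $\bar{\mathfrak u}_{\bar0}$. Hence, for $u,u'\in\mathscr U(\mathfrak u_{\bar0})$,
$$\langle uw_j,u'w_k\rangle=\langle\gamma(u'^\dagger u)w_j,w_k\rangle=\delta_{jk}\langle\mathsf d\pi_j(u)v_j,\mathsf d\pi_j(u')v_j\rangle.$$
Therefore (3) is positive semidefinite on $M$. ∎

### 5.3 Characterization of $\star$-reduced Lie supergroups

**Theorem 5.3.1.** *A Lie supergroup is $\star$-reduced if and only if it is definite.*

*Proof.* Only the sufficiency of definiteness remains to be shown. We use induction from a closed subsupergroup which has the same odd part and whose coset space carries an invariant measure [CCTV, Sec. 3]. A representation induced from $\mathcal G_1$ to $\mathcal G$ contains the original one on restriction, so we may assume that $G=G_1$.

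Let $Q$ be the closure of $\exp\mathfrak t_{\bar0}$ in $G$, with Lie algebra $\mathfrak q$. It is a connected abelian normal subgroup of $L$ which acts trivially on $\mathfrak t$. The $\mu\in\mathfrak q^*$ for which $i\mu$ integrates to a character of $Q$ form a cocompact subgroup. By Lemma 5.1.1, those with $\lambda=\mu|_{\mathfrak t_{\bar0}}\in\mathcal O$ span $\mathfrak q^*$. By Proposition 5.2.2, so do those with $\lambda\in\mathcal O\cap\Lambda$.

For each such $\mu$, let $Q$ act on $S_\lambda$ by the corresponding character, and induce from $(Q,\mathfrak q\oplus\mathfrak t_{\bar1})$ to $\mathcal L$. In the induced representation, $\exp X$ with $X\in\mathfrak q$ acts by multiplication with the function $l\mapsto e^{i\mu(\mathrm{Ad}(l)X)}$. So the spectral measure of $\mathfrak t_{\bar0}$ is supported in the closure of $L\cdot\lambda$, which lies in $\Lambda$. By Theorems 3.4.1(i) and 3.3.1(ii), the induced representation is the highest weight space of a unitary representation of $\mathcal G$.

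Let $\mathfrak n\subseteq\mathfrak g$ be the common kernel of these representations. It is a graded ideal. If $X\in\mathfrak n\cap\mathfrak l_{\bar0}$, then $\exp\mathbb RX$ acts trivially on $Q\backslash L$, so $X\in\mathfrak q$. Then $\mu(X)=0$ for all the chosen $\mu$, and $X=0$.

Next let $Y\in\mathfrak n^{\mathbb C}$ be an even or odd weight vector in $\mathfrak u\oplus\mathfrak t_{\bar1}^{\mathbb C}$. Then $[Y^\dagger,Y]\in\mathfrak n^{\mathbb C}\cap\mathfrak t_{\bar0}^{\mathbb C}=0$, so $Y=0$ by Lemma 5.1.1.

Finally, $\mathfrak n^{\mathbb C}$ is $\dagger$-stable. It is also the sum of its intersections with the generalized eigenspaces of $\mathrm{ad}X_0$, which are $\mathfrak l^{\mathbb C}$ and the $\mathfrak a^s$ with $s\ne0$. Hence $\mathfrak n=0$. ∎

**Remark 5.3.2.** By separation of convex sets, definiteness means that $\mu([Y,Y])>0$ for some $\mu\in\mathfrak g_{\bar0}^*$ and all nonzero $Y\in\mathfrak g_{\bar1}$. For simple $\mathfrak g$, this is therefore equivalent to the existence of a unitary representation with $\rho\ne0$. The criterion covers the exceptional cases left aside in [NS1, Sec. 6.2], and it does not depend on the choice of $G$.

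## 6 Conclusion

For connected $G$, Theorems 3.3.1 and 3.4.1 split the classification of unitary representations of $\mathcal G$ into two problems. One is to describe the closed set $\Lambda$, which depends only on the ideal generated by the odd part. The other is the representation theory of $\mathcal L$, whose odd part generates a Clifford Lie superalgebra with a possibly multidimensional center. No regularity of the $L$-orbits in $\Lambda$ is needed, either for this reduction or for the branching theorem.

This article does not list the elements of $\Lambda$. Proposition 5.2.2 supplies all large multiples of strictly positive integral weights. For complete descriptions in the case of particular Lie superalgebras, the reader is referred to [Ja, GPRZ, Sc1].
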